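\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Cc{\mathcal{C}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\xr{{\rm x}}
\def\1{\mathbf{1}}
\def\mf{\mathfrak{m}}
\def\ef{\mathfrak{e}}
\def\osc{\operatorname{osc}}
\def\cl{\operatorname{cl}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}

\title{Sharp regularity thresholds for the $\mathbb{C}^{0,1}$-functional It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

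\begin{abstract}
The $\mathbb{C}^{0,1}$-functional It\^o's formula of Bouchard, Loeper and Tan requires an orthogonality condition that couples the functional and the process. We show that this condition can fail, and determine the moduli of continuity for which it is automatic. The formula holds along all continuous semimartingales if and only if the space modulus is Lipschitz and the time modulus is $o(\sqrt h)$. For Brownian motion, and whenever the transformed process is a semimartingale, the time threshold becomes $o(\sqrt{h\log\log(1/h)})$, which is again sharp. This covers the Lipschitz and $1/2$-H\"older value functions of hedging problems.
\end{abstract}

\section{Introduction}

Let $X=X_0+M+A$ be an $\R^d$--valued continuous semimartingale, and let $F$ be a non-anticipative functional with a continuous vertical derivative $\nabla_\xr F$ in the sense of Dupire \cite{Dup}. The $\mathbb{C}^{0,1}$-It\^o's formula is the assertion that, in the decomposition
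\begin{equation}\label{eq:Ito}
F_t(X)=F_0(X)+\int_0^t\nabla_\xr F_s(X)\,dM_s+\Gamma^F_t,
\end{equation}
the process $\Gamma^F$ has zero covariation with every continuous local martingale. If $X$ and $F(\cdot,X)$ are local martingales, this forces $\Gamma^F=0$ and identifies $\nabla_\xr F$ as a hedging strategy. The formula is due to Gozzi and Russo \cite{GR} when $F_t(\xr)=f(t,\xr_t)$, and it follows from \cite{Dup,CF} when $F$ is $\mathbb{C}^{1,2}$.

For general $\mathbb{C}^{0,1}$-functionals of continuous weak Dirichlet processes, Bouchard, Loeper and Tan \cite[Theorem 2.5]{BLT} proved that the formula is equivalent to
\begin{equation}\label{eq:CNS}
\frac1\eps\int_0^\cdot\Big(F_{s+\eps}(X)-F_{s+\eps}\big(X_{s\wedge}\oplus_{s+\eps}(X_{s+\eps}-X_s)\big)\Big)(N_{s+\eps}-N_s)\,ds\longrightarrow0
\end{equation}
for all continuous martingales $N$. They checked \eqref{eq:CNS} for smooth functionals, when the dependence on the past is dominated by a measure, and when the first factor is negligible with respect to the oscillation of $X$ on $[s,s+\eps]$. The condition remains an assumption in the c\`adl\`ag extension of Bouchard and Vallet \cite{BV}; see \cite{BLT2,BT} for applications to path-dependent PDEs. These works do not decide whether \eqref{eq:CNS} can fail. Their criteria also do not follow from the estimates that come most easily for value functions, namely Lipschitz continuity for the uniform norm and $1/2$-H\"older continuity in time.

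The closest results without a condition like \eqref{eq:CNS} are pathwise. Ananova and Cont \cite[Lemma 2.2]{AC17} expanded smooth Lipschitz functionals along H\"older paths, and Bielert \cite{Bie} obtained higher order expansions. Recently, Ananova and Cont \cite{AC26} dispensed with horizontal derivatives, assuming that $F$ and its vertical derivatives are Lipschitz both in time and for the uniform norm.

In this paper, we replace \eqref{eq:CNS} by conditions on the moduli of continuity of $F$ alone, and prove that they cannot be improved. No rate of continuity is imposed on $\nabla_\xr F$. For functionals that are $\beta$-H\"older for the uniform norm and $\alpha$-H\"older in time, with $\alpha,\beta\in(0,1]$, the outcome is the following.
\begin{center}
\begin{tabular}{l|l}
The formula holds for all such $F$ and & if and only if\\ \hline
all continuous semimartingales $X$ & $\beta=1$ and $\alpha>1/2$\\
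all those for which $F(\cdot,X)$ is a semimartingale & $\beta=1$ and $\alpha\ge1/2$\\
Brownian motion & $\beta=1$ and $\alpha\ge1/2$\\
all continuous weak Dirichlet $X$ with finite quadratic variation & never
\end{tabular}
\end{center}
In the first line, we characterize all admissible pairs of concave moduli. In the next two, the critical time modulus is that of the law of the iterated logarithm. At this modulus, there is a Lipschitz $F$ with $\nabla_\xr F\equiv0$ and a non-constant martingale $X$ such that $F(\cdot,X)=X$. We also show that every bounded continuous Lipschitz functional of Brownian motion is a weak Dirichlet process, with no differentiability assumption.

Two ideas are borrowed. Our basic estimate compares a path with a simpler one and balances the errors, as in \cite{AC17,AC26}; here the comparison is made along hitting times. The identification of an integrand through the law of the iterated logarithm is related to the notion of true roughness of Friz and Shekhar \cite{FS}.

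Section \ref{sec:Ito} contains the formula and the counterexamples. Section \ref{sec:app} gives an application to super-hedging under volatility uncertainty.

\section{Path-dependent It\^o's formula and its range of validity}\label{sec:Ito}

We work on a space $(\Omega,\Fc,\F,\P)$ satisfying the usual conditions, with a finite horizon $T$. Processes are frozen after $T$, u.c.p.\ stands for uniform convergence in probability, and $W$ denotes a standard $\F$-Brownian motion.

\subsection{Preliminaries}

\subsubsection{Covariations and weak Dirichlet processes}

For continuous processes $U,V$, set $\Delta^\eps_sU:=U_{s+\eps}-U_s$ and
$$
[U,V]^\eps_t:=\frac1\eps\int_0^t\Delta^\eps_sU\,\Delta^\eps_sV\,ds,\qquad [U]^\eps:=[U,U]^\eps .
$$
The covariation $[U,V]$ and the quadratic variation $[U]$ are the u.c.p.\ limits as $\eps\to0$, when they exist. For semimartingales they are the usual brackets. A continuous adapted process $A$ is \emph{orthogonal} if $[A,N]=0$ for every continuous local martingale $N$. A continuous \emph{weak Dirichlet process} is a sum $X=X_0+M+A$, with $M$ a continuous local martingale, $A$ orthogonal and $M_0=A_0=0$. These notions are understood componentwise.

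We write $\osc(\xr;I)$ for the oscillation of a path on an interval $I$, and $\|\xr\|_{p,I}$ for its $p$-variation seminorm. Let
$$
\vp(h):=\sqrt{h\log\log(e^e+1/h)},\qquad \vp(0):=0 .
$$
Since $h\vp'(h)/\vp(h)\in[\frac14,\frac12]$, this function is increasing, and
\begin{equation}\label{eq:phi}
\lambda^{1/2}\vp(h)\le\vp(\lambda h)\le\lambda^{1/4}\vp(h),\qquad \lambda\in[0,1].
\end{equation}

\subsubsection{Dupire's derivative and regularity conditions}

Let $\Theta:=[0,T]\times D([0,T])$, where the space of $\R^d$--valued c\`adl\`ag paths carries the uniform norm $\|\cdot\|$. Set $\xr_{t\wedge}:=\xr_{t\wedge\cdot}$ and $\xr\oplus_ty:=\xr_{t\wedge}+y\1_{[t,T]}$. All functionals are non-anticipative, that is, $F_t(\xr)=F_t(\xr_{t\wedge})$. Continuity refers to the pseudo-distance $|t-t'|+\|\xr_{t\wedge}-\xr'_{t'\wedge}\|$, and left-continuity at $(t,\xr)$ to approximations with $t'\le t$. The vertical derivative $\nabla_\xr F_t(\xr)$ is the derivative at $0$ of $y\mapsto F_t(\xr\oplus_ty)$.

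We denote by $\Cc$ the class of functionals used in \cite{BLT}. It consists of the continuous $F$ with a left-continuous vertical derivative such that, for every $K>0$, both $G=F$ and $G=\nabla_\xr F$ are bounded on $\{\|\xr\|\le K\}$ and satisfy
\begin{equation}\label{eq:uc}
|G_{t+h}(\xr_{t\wedge})-G_t(\xr)|+|G_t(\xr\oplus_ty)-G_t(\xr)|\le\mf_K(h+|y|),\qquad \|\xr\|,|y|\le K,
\end{equation}
for some modulus $\mf_K$. A \emph{modulus} is a non-decreasing function on $\R_+$ that is continuous and null at $0$. Given a modulus $\omega$, we consider the following conditions. Each is required for every $K>0$, for some $C_K$ and $\mf_K$, and for all $\|\xr\|,\|\xr'\|,|y|\le K$ and $0\le t\le t+h\le T$:
\begin{align}
&|F_t(\xr)-F_t(\xr')|\le C_K\|\xr-\xr'\|,\tag{L}\\
&|F_{t+h}(\xr_{t\wedge})-F_t(\xr)|\le C_K\,\omega(h),\tag{H$_\omega$}\\
&|F_{t+h}(\xr\oplus_ty)-F_{t+h}(\xr_{t\wedge}\oplus_{t+h}y)|\le C_K\,\omega(h)+|y|\,\mf_K(h+|y|).\tag{D$_\omega$}
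\end{align}

\begin{Remark}\rm
Condition (D$_\omega$) bounds the effect of delaying a single jump. For $F\in\Cc$ it follows from (H$_\omega$). Indeed, by \eqref{eq:uc}, both terms on its left-hand side equal $F_t(\xr)+\nabla_\xr F_t(\xr)y$ up to an error of the allowed form. It is strictly weaker, since it holds with $\omega=0$ when $F_t(\xr)=f(t,\xr_t)$, however irregular $f$ is in time. Our positive results assume (D$_\omega$), while our counterexamples satisfy (H$_\omega$). Note that (H$_0$) means that the horizontal derivative of $F$ vanishes identically.
\end{Remark}

\subsection{Functional It\^o's formula for Lipschitz functionals}

We say that \emph{the formula holds for $(F,X)$} if the process $\Gamma^F$ defined by \eqref{eq:Ito} is orthogonal.

\begin{Theorem}\label{thm:main}
Let $F\in\Cc$ satisfy {\rm(L)} and {\rm(D$_\omega$)}. The formula holds for $(F,X)$ in each of the following cases.

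\noindent{\rm(i)} $\omega(h)=o(\sqrt h)$, and $X=X_0+M+A$ is a continuous weak Dirichlet process with finite quadratic variation such that, for some $p<\infty$,
\begin{equation}\label{eq:V}
\frac1\eps\int_0^T\|X\|^2_{p,[s,s+\eps]}\,ds\quad\mbox{is bounded in probability as }\eps\to0 .
\end{equation}
Condition \eqref{eq:V} is satisfied if $A$ has finite $2$-variation, hence by every continuous semimartingale.

\noindent{\rm(ii)} $\omega(h)=o(\vp(h))$, and both $X$ and $F(\cdot,X)$ are continuous semimartingales.

\noindent{\rm(iii)} $\omega(h)=o(\vp(h))$ and $X=W$.
\end{Theorem}

The next theorem shows that these assumptions cannot be relaxed.

\begin{Theorem}\label{thm:sharp}
Let $d=1$. In each item below, $F$ and $\nabla_\xr F$ are bounded and uniformly continuous on $\Theta$, and $F\in\Cc$.

\noindent{\rm(a)} There is an $F$ satisfying {\rm(L)}, {\rm(H$_\vp$)} and $\nabla_\xr F\equiv0$ such that the formula fails for $(F,W)$, and such that $F(\cdot,X)=X$ for some non-constant continuous martingale $X$.

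\noindent{\rm(b)} Let $\omega$ be a concave modulus with $\limsup_{h\to0}\omega(h)/\sqrt h>0$. There are an $F$ satisfying {\rm(L)}, {\rm(H$_\omega$)} and $\nabla_\xr F\equiv0$, and a continuous semimartingale $X$, for which the formula fails.

\noindent{\rm(c)} Let $\rho$ be a modulus with $\rho(r)/r\to\infty$ as $r\to0$. There is an $F$ satisfying {\rm(H$_0$)} and $|F_t(\xr)-F_t(\xr')|\le\rho(\|\xr-\xr'\|)$ such that $F(\cdot,W)$ is not a weak Dirichlet process.

\noindent{\rm(d)} There is an $F$ that satisfies {\rm(H$_0$)} and $|\nabla_\xr F|\le1/4$, and is $\beta$-H\"older in $\xr$ for every $\beta<1$, such that $F(\cdot,X)=X$ for some non-constant continuous martingale $X$.

\noindent{\rm(e)} There are an $F$ satisfying {\rm(L)} and {\rm(H$_0$)}, and a continuous adapted process $X$ with $[X]=0$, such that $F(\cdot,X)$ is not orthogonal.
\end{Theorem}

The formula fails for the martingales in (a) and (d), since $\Gamma^F=\int_0^\cdot(1-\nabla_\xr F_s(X))dX_s$ is then a non-zero local martingale. It fails in (e) because $M=0$. All these examples meet the standing assumptions of \cite[Theorem 2.5]{BLT}, so they violate \eqref{eq:CNS}. The table in the introduction follows from the two theorems, and so does the next statement.

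\begin{Corollary}\label{cor:iff}
Let $\rho\not\equiv0$ and $\omega$ be concave moduli. Consider the class of all $F\in\Cc$ that satisfy {\rm(H$_\omega$)} and $|F_t(\xr)-F_t(\xr')|\le C_K\rho(\|\xr-\xr'\|)$ for $\|\xr\|,\|\xr'\|\le K$. The formula holds for every $F$ in this class and every continuous semimartingale if and only if
$$
\rho(r)=O(r)\ \mbox{ as }r\to0\qquad\mbox{and}\qquad\omega(h)=o(\sqrt h)\ \mbox{ as }h\to0.
$$
\end{Corollary}
\begin{proof}
Sufficiency is Theorem \ref{thm:main}(i). By concavity, either $\rho(r)=O(r)$ or $\rho(r)/r\to\infty$, and $r\wedge1\le C\rho(r)$ in both cases. Necessity thus follows from Theorem \ref{thm:sharp}(b) and (c).
\end{proof}

\begin{Corollary}\label{cor:DM}
Let $F\in\Cc$ satisfy {\rm(L)} and {\rm(D$_\omega$)} with $\omega(h)=\sqrt h$. If $X$ is a continuous local martingale and $F(\cdot,X)$ is a supermartingale, then $F(\cdot,X)-\int_0^\cdot\nabla_\xr F_s(X)dX_s$ is non-increasing.
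\end{Corollary}
\begin{proof}
By Theorem \ref{thm:main}(ii), the stochastic integral is the local martingale part in the Doob--Meyer decomposition of $F(\cdot,X)$.
\end{proof}

\begin{Remark}\rm
The optimality statements concern classes defined by moduli. A particular $F$ may satisfy the formula without (L), as every $C^{0,1}$-function of $(t,\xr_t)$ does. In cases (ii) and (iii), we do not classify the irregular moduli for which $\omega/\vp$ neither tends to $0$ nor stays away from $0$.
\end{Remark}

The proof of Theorem \ref{thm:main} occupies the rest of this subsection, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. We start with a deterministic estimate on
$$
R_{s,t}(\xr):=F_t(\xr)-F_t(\xr_{s\wedge})-\nabla_\xr F_s(\xr)(\xr_t-\xr_s).
$$

\begin{Lemma}\label{lem:key}
Let $F\in\Cc$ satisfy {\rm(L)} and {\rm(D$_\omega$)}. For all $K,\eta>0$ and $p\ge1$, there exist $C,h_0>0$ such that
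$$
|R_{s,t}(\xr)|\le\eta\,\|\xr\|_{p,[s,t]}+C\,\omega(t-s)
$$
whenever $\xr$ is continuous, $\|\xr\|\le K/2$ and $t-s+\osc(\xr;[s,t])\le h_0$.
\end{Lemma}
\begin{proof}
We may assume that $v:=\|\xr\|_{p,[s,t]}\in(0,\infty)$. Fix an integer $m\ge 1$ and set $r:=m^{-1/p}v$. Define $t_0:=s$ and $t_i:=\inf\{u>t_{i-1}:|\xr_u-\xr_{t_{i-1}}|=r\}$, and let $t_n$ be the last of these times in $[s,t]$. Since $nr^p\le v^p$, we have $n\le m$. Put
$$
y_i:=\xr_{t_i}-\xr_{t_{i-1}},\qquad \xr^0:=\xr_{s\wedge},\qquad \xr^i:=\xr^{i-1}\oplus_{t_i}y_i .
$$
By (D$_\omega$), the difference $F_t(\xr^i)-F_t(\xr^{i-1})$ is within $C_K\omega(t-s)+r\,\mf_K(h_0)$ of
$$
F_t(\xr^{i-1}\oplus_ty_i)-F_t(\xr^{i-1})=\int_0^1\nabla_\xr F_t(\xr^{i-1}\oplus_t\lambda y_i)\,y_i\,d\lambda .
$$
The point $(t,\xr^{i-1}\oplus_t\lambda y_i)$ is reached from $(s,\xr^0)$ by $i$ horizontal and $i$ vertical moves, each of size at most $h_0$. By \eqref{eq:uc}, the gradient above is therefore within $2m\,\mf_K(h_0)$ of $\nabla_\xr F_s(\xr)$. We sum over $i$ and use (L) together with $\|\xr^n-\xr_{t\wedge}\|\le r$ and $|\xr_t-\xr_{t_n}|\le r$. This gives
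$$
|R_{s,t}(\xr)|\le C'm^{-1/p}v+3m^2\,\mf_K(h_0)\,v+mC_K\,\omega(t-s),
$$
where $C'$ depends only on $F$ and $K$. Choose first $m$ large, then $h_0$ small.
\end{proof}

The next lemma is the argument used for the horizontal term in \cite{BLT}.

\begin{Lemma}\label{lem:pred}
Let $\xi^\eps$ be continuous adapted processes with $\sup_s|\xi^\eps_s|\to0$ a.s., and let $N$ be a continuous local martingale. Then $\eps^{-1}\int_0^\cdot\xi^\eps_s\,\Delta^\eps_sN\,ds\to0$ u.c.p.
\end{Lemma}
\begin{proof}
By the stochastic Fubini theorem, the value of this process at $t$ is
$$
\int_0^t\Big(\frac1\eps\int_{(u-\eps)^+}^u\xi^\eps_s\,ds\Big)dN_u+\frac1\eps\int_{(t-\eps)^+}^t\xi^\eps_s\,(N_{s+\eps}-N_t)\,ds .
$$
Both terms tend to $0$ u.c.p.
\end{proof}

From now on, $H_s:=\nabla_\xr F_s(X)$. The paths of $H$ are bounded and left-continuous, so they have at most countably many discontinuities.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
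1. Let $N$ be a continuous local martingale and set $\xi^\eps_s:=F_{s+\eps}(X_{s\wedge})-F_s(X)$, where $s+\eps$ is read as $(s+\eps)\wedge T$. Then
$$
\Delta^\eps_s\Gamma^F=\xi^\eps_s+R_{s,s+\eps}(X)+\int_s^{s+\eps}(H_s-H_u)\,dM_u+H_s\,\Delta^\eps_sA .
$$
By \eqref{eq:uc} and Lemma \ref{lem:pred}, the first term does not contribute to the limit of $[\Gamma^F,N]^\eps$. Lemma \ref{lem:key}, \eqref{eq:V} and $\omega(\eps)^2/\eps\to0$ imply that $\eps^{-1}\int_0^TR_{s,s+\eps}(X)^2ds\to0$ in probability. After a localization that makes $H$ and $[M]$ bounded, left-continuity gives
$$
\frac1\eps\,\E\int_0^T\Big|\int_s^{s+\eps}(H_s-H_u)dM_u\Big|^2ds\le\E\int_0^T\Big(\frac1\eps\int_{(u-\eps)^+}^u|H_s-H_u|^2ds\Big)d\tr[M]_u\longrightarrow0 .
$$
By the Cauchy--Schwarz inequality, the second and third terms do not contribute either.

2. For the last term we argue componentwise. Since $[A,M]=0$, the process $[A]=[X]-[M]$ exists and is continuous. Every sequence $\eps\to0$ has a subsequence along which, a.s.\ and uniformly, $[A,N]^\eps\to0$ and $[A]^\eps+[N]^\eps\to\nu:=[A]+[N]$. The discontinuities of $H$ are $d\nu$-negligible. Hence, for each $\eta>0$, there are step functions $H',H''$ with $|H-H'|\le H''$ and $\int_0^TH''d\nu\le\eta$. As $|d[A,N]^\eps|\le d[A]^\eps+d[N]^\eps$, we get
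$$
\limsup\ \sup_{t\le T}\Big|\int_0^tH_s\,d[A,N]^\eps_s\Big|\le\eta
$$
along the subsequence. This proves that $[\Gamma^F,N]=0$.

3. Suppose that $A$ has finite $2$-variation. We check \eqref{eq:V} with $p=3$. The function $a(t):=\|A\|^2_{2,[0,t]}$ satisfies $\|A\|^2_{3,[s,t]}\le a(t)-a(s)$. After localization, L\'epingle's inequality \cite{Lep} gives $\E\|M\|^2_{3,[s,t]}\le C\,\E[\tr[M]_t-\tr[M]_s]$. It remains to note that $\eps^{-1}\int_0^T\Delta^\eps_sa\,ds\le a(T)$ for every non-negative non-decreasing $a$.
\end{proof}

For part (ii), we use the following versions of the law of the iterated logarithm.

\begin{Lemma}\label{lem:LIL}
Let $N$ be a real continuous local martingale and $\tau$ a bounded stopping time. Set $\tilde N_h:=N_{\tau+h}-N_\tau$. As $h\to0$, we have a.s.
\begin{equation}\label{eq:LIL}
\|\tilde N\|_{3,[0,h]}=O\big(\vp([\tilde N]_h)\big).
\end{equation}
Moreover, for any $\Fc_\tau$-measurable continuous process $\xi$, the following event is negligible:
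$$
S:=\big\{[\tilde N]_h>0\mbox{ for all }h>0,\ \mbox{ and }\ \tilde N_h-\xi_h=o\big(\vp([\tilde N]_h)\big)\big\}.
$$
\end{Lemma}
\begin{proof}
For a Brownian motion $B$, the variable $h^{-1/2}\|B\|_{3,[0,h]}$ has the law of $\|B\|_{3,[0,1]}$. The latter is bounded by the $1/3$-H\"older seminorm, so it has Gaussian tails by Fernique's theorem. The Borel--Cantelli lemma along $h=2^{-k}$ gives \eqref{eq:LIL} for $B$, and the Dambis--Dubins--Schwarz theorem gives it for $\tilde N$.

Under almost every regular conditional law of $(\tilde N,[\tilde N])$ given $\xi$, the first coordinate is a local martingale whose bracket is the second one. We may thus assume that $\xi$ is deterministic. Take two independent copies $\tilde N^1,\tilde N^2$, with corresponding events $S^1,S^2$. The local martingale $D:=\tilde N^1-\tilde N^2$ has bracket $[\tilde N^1]+[\tilde N^2]$. On $S^1\cap S^2$, we have $[D]_h>0$ for all $h>0$ and $D_h=o(\vp([D]_h))$. By time change and the law of the iterated logarithm, this has probability zero. Hence $\P[S]^2=0$.
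\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
1. Write $\Gamma^F=N+B$, where $N$ is a continuous local martingale and $B$ has finite variation. We must show that $N=0$. Denoting total variation processes by $|A|$ and $|B|$, set
$$
Q_t:=t+\tr[M]_t+[N]_t+|A|_t+|B|_t,\qquad \tau_u:=Q^{-1}(u).
$$
The $\tau_u$ are bounded stopping times, $u\mapsto\tau_u$ is injective, and $q(u):=[N]_{\tau_u}$ is $1$-Lipschitz. Suppose that $\P[[N]_T>0]>0$. By Fubini's theorem, there is a deterministic $u$ such that the event
$$
E:=\{\tau_u<T,\ q'(u)\mbox{ exists and is positive},\ H\mbox{ is continuous at }\tau_u\}
$$
has positive probability. Put $\tau:=\tau_u$ and $c(h):=Q_{\tau+h}-Q_\tau\ge h$. On $E$, we have $[N]_{\tau+h}-[N]_\tau\sim q'(u)c(h)$ as $h\to0$.

2. By \eqref{eq:LIL}, $\|X\|_{3,[\tau,\tau+h]}=O(\vp(c(h)))$. Since $\omega(h)=o(\vp(h))$ and $h\le c(h)$, Lemma \ref{lem:key} yields $R_{\tau,\tau+h}(X)=o(\vp(c(h)))$. The increments of $A$ and $B$ on $[\tau,\tau+h]$ are at most $c(h)$. Setting $\xi_h:=F_{(\tau+h)\wedge T}(X_{\tau\wedge})-F_\tau(X)$, we obtain on $E$
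$$
N_{\tau+h}-N_\tau-\xi_h=\int_\tau^{\tau+h}(H_\tau-H_s)\,dM_s+o\big(\vp(c(h))\big).
$$
On $E$, the bracket of this stochastic integral is $o(c(h))$. By \eqref{eq:LIL} and \eqref{eq:phi}, the integral itself is $o(\vp(c(h)))$. Thus $E$ is a.s.\ contained in the negligible event $S$ of Lemma \ref{lem:LIL}, a contradiction.
\end{proof}

Part (iii) rests on a result that does not involve the vertical derivative. We denote by $D$ the Malliavin derivative with respect to $W$.

\begin{Proposition}\label{prop:BM}
Let $F$ be bounded, continuous, and $L$-Lipschitz in $\xr$ for some constant $L$. There is a bounded predictable process $Z$ such that $F(\cdot,W)-\int_0^\cdot Z_sdW_s$ is orthogonal. For a.e.\ $t$, the map $u\mapsto D_uF_t(W)$ has a version with finite variation, and $Z_t=\lim_{u\uparrow t}D_uF_t(W)$ a.s.
\end{Proposition}
\begin{proof}
1. Fix $t>0$ and set $\Phi_t:=F_t(W)$. This variable is Lipschitz along Cameron--Martin shifts. By Rademacher's theorem on Wiener space \cite{ES}, it belongs to $\mathbb{D}^{1,2}$, and its derivative in each Cameron--Martin direction $k$ is a.s.\ $\int_0^tD_u\Phi_t\,\dot k_u\,du$. This quantity is bounded by $L\sup_{[0,t]}|k|$. Apply the bound to a countable dense set of directions. The Riesz representation theorem then provides a random $\R^d$--valued measure $\lambda$ on $(0,t]$, of total variation at most $L$, such that $D_u\Phi_t=\lambda((u,t])$ for a.e.\ $u$.

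Let $Z^t$ be the optional projection of $u\mapsto\lambda((u,t])$ on the Brownian filtration, and let $z^t:=\lambda(\{t\})$. The Clark--Ocone formula \cite{Nua} gives
\begin{equation}\label{eq:CO}
\Phi_t-\E[\Phi_t|\Fc_s]=\int_s^tZ^t_u\,dW_u,\qquad s\le t.
\end{equation}
For $s\le u<t$, we have $|Z^t_u-\E[z^t|\Fc_u]|\le\E[|\lambda|((s,t))\,|\,\Fc_u]$. The measure $\lambda$ is a function of $(W_v)_{v<t}$. Letting $u\uparrow t$ and then $s\uparrow t$, we deduce from martingale convergence that
\begin{equation}\label{eq:Zlim}
\lim_{u\uparrow t}Z^t_u=z^t\quad\mbox{a.s.}
\end{equation}

2. Conditional expectations below are computed by integrating out the future increments of $W$, which gives continuous versions. The adapted processes
$$
\bar Z^\eps_t:=\frac1\eps\E\big[\Phi_t(W_t-W_{t-\eps})\,\big|\,\Fc_{t-\eps}\big]=\frac1\eps\int_{t-\eps}^t\E[Z^t_u|\Fc_{t-\eps}]\,du,\qquad t\ge\eps,
$$
are bounded by $L$, and converge to $z^t$ in $L^2(\P)$ for each $t$. Hence they converge in $L^2(dt\otimes\P)$ to a bounded predictable $Z$, and $Z_t=z^t$ a.s.\ for a.e.\ $t$. The Lipschitz property also gives
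\begin{equation}\label{eq:cond}
\big|\E[\Phi_t|\Fc_s]-F_t(W_{s\wedge})\big|\le C\sqrt{t-s}.
\end{equation}
Together with the continuity of $\Phi$ and $W$, this shows that $\xi^\eps_s:=\E[\Phi_{s+\eps}|\Fc_s]-\Phi_s$ tends to $0$ uniformly in $s$, a.s.

Let $\Gamma:=\Phi-\int_0^\cdot Z\,dW$. By \eqref{eq:CO},
$$
\frac1\eps\,\E\int_0^{T-\eps}|\Delta^\eps_s\Gamma-\xi^\eps_s|^2ds\le2\int_\eps^T\frac1\eps\int_{t-\eps}^t\E\big[|Z^t_u-z^t|^2+|Z_t-Z_u|^2\big]du\,dt .
$$
The right-hand side tends to $0$, by \eqref{eq:Zlim} and the continuity of translations in $L^2$. Lemma \ref{lem:pred} and the Cauchy--Schwarz inequality show that $\Gamma$ is orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Fix $K$, and apply Proposition \ref{prop:BM} to $F_t(\pi_K\circ\xr)$, where $\pi_K$ is the projection on the closed ball of radius $K$. We keep the notation of its proof and work on $\{\|W\|<K\}$, where the truncation has no effect on $F$. It suffices to show that $z^t=H_t$ a.s.\ on this event, for each $t>0$. Indeed, $\int Z\,dW$ and $\int H\,dW$ then coincide on it, and we can let $K\to\infty$.

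Time reversal and \eqref{eq:LIL} give $\|W\|_{3,[s,t]}=O(\vp(t-s))$ as $s\uparrow t$. By \eqref{eq:CO}, \eqref{eq:cond}, Lemma \ref{lem:key} and the left-continuity of $H$,
\begin{equation}\label{eq:back}
\int_s^tZ^t_u\,dW_u=H_t(W_t-W_s)+o(\vp(t-s)).
\end{equation}
Let $s_k:=t(1-2^{-k})$, $d_k:=s_{k+1}-s_k$ and $I_k:=\int_{s_k}^{s_{k+1}}(Z^t_u-Z^t_{s_k})dW_u$. By \eqref{eq:Zlim}, the bracket $[I_k]$ of this integral is $o(d_k)$ a.s. For $\eta>0$, the exponential martingale inequality gives
$$
\P\big[|I_k|\ge2\eta\sqrt{d_k\log k},\ [I_k]\le\eta^2d_k\big]\le2k^{-2}.
$$
Therefore $I_k=o(\sqrt{d_k\log k})$ a.s. Subtracting \eqref{eq:back} at $s_{k+1}$ from \eqref{eq:back} at $s_k$, we obtain
$$
(z^t-H_t)\,g_k\longrightarrow0,\qquad g_k:=\frac{W_{s_{k+1}}-W_{s_k}}{\sqrt{d_k\log k}} .
$$
The $g_k$ are independent, with law $\mathcal N(0,I_d/\log k)$. By the second Borel--Cantelli lemma, each vector of the canonical basis is a.s.\ a cluster point of $(g_k)$. Hence $z^t=H_t$.
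\end{proof}

\subsection{Discussions on the regularity conditions}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}. Throughout, $d=1$ and $\cl_b(y):=(-b)\vee(y\wedge b)$. Note that a functional which is uniformly continuous both in $\xr$ and horizontally is uniformly continuous on $\Theta$.

To test covariations with $W$, we use
$$
J_\eps(U):=\frac1\eps\int_\eps^T(U_t-U_{t-\eps})(W_t-W_{t-\eps})\,dt .
$$
For $U$ bounded and adapted,
\begin{equation}\label{eq:J}
\E J_\eps(U)=\frac1\eps\int_\eps^T\E[U_t(W_t-W_{t-\eps})]\,dt,\qquad\|J_\eps(U)\|_{L^2}\le\frac T{\sqrt\eps}\,\sup_t\|U_t-U_{t-\eps}\|_{L^\infty}.
\end{equation}
If $U$ is continuous, $[U,W]$ exists and $J_{\eps_k}(U)$ is bounded in $L^2$ along some $\eps_k\to0$, then $\E J_{\eps_k}(U)\to\E[U,W]_T$. We also set $\gamma:=\E[\mathcal N\cl_1(\mathcal N)]=\P[|\mathcal N|\le1]>2/3$, where $\mathcal N$ is standard normal.

\subsubsection{The time modulus}

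\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
1. Fix $\kappa>0$, set $h_k:=2^{-k}T$ and $c_k:=2\kappa\vp(h_{k-1})$, and extend paths by $0$ to negative times. Let $F^0:=0$ and
$$
F^k_t(\xr):=F^{k-1}_t(\xr)+\frac1{h_k}\int_{t-h_k}^t\cl_{c_k}\big(\xr_s-F^{k-1}_t(\xr)\big)\,ds,\qquad k\ge1.
$$
Since $\sum c_k<\infty$, the $F^k$ converge uniformly to a bounded functional $F$. It does not depend on the value $\xr_t$, so $\nabla_\xr F\equiv0$.

The quantity $u+\cl_c(v-u)$ is the median of $u-c$, $v$ and $u+c$, so it is $1$-Lipschitz in $(u,v)$ for the maximum norm. By induction, $F$ is $1$-Lipschitz in $\xr$, and
$$
|F^k_{t+h}(\xr)-F^k_t(\xr)|\le|F^{k-1}_{t+h}(\xr)-F^{k-1}_t(\xr)|+2c_k\,(1\wedge h/h_k).
$$
By \eqref{eq:phi}, $\sum_kc_k(1\wedge h/h_k)\le C\vp(h)$, which proves (H$_\vp$). We claim that
\begin{equation}\label{eq:track}
\xr_0=0\ \mbox{ and }\ |\xr_t-\xr_s|\le\kappa\vp(t-s)\mbox{ for all }s\in[0,t]\quad\Longrightarrow\quad F_t(\xr)=\xr_t .
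\end{equation}
Indeed, suppose that $|F^{k-1}_t(\xr)-\xr_t|\le\kappa\vp(h_{k-1})$, which is true for $k=1$. Then the truncation at step $k$ is inactive, so $F^k_t(\xr)$ is the average of $\xr$ on $[t-h_k,t]$. Hence $|F^k_t(\xr)-\xr_t|\le\kappa\vp(h_k)$.

2. Take $\kappa$ large. By time reversal and the law of the iterated logarithm, $W$ satisfies the premise of \eqref{eq:track} with positive probability, for each $t$. On $\{F_t(W)=W_t\}$, the locality of the Malliavin derivative \cite{Nua} gives $D_uF_t(W)=1$ for a.e.\ $u<t$. The process $Z$ of Proposition \ref{prop:BM} is therefore non-zero, and $F(\cdot,W)$ is not orthogonal.

3. Taylor's theorem \cite{Tay} states that Brownian paths have a.s.\ finite $\psi$-variation on $[0,T]$ when $\psi(r)=r^2/\log\log(1/r)$ near $0$. Consequently,
$$
V_t:=\sup\Big\{\sum_i\vp^{-1}\big(|W_{t_{i+1}}-W_{t_i}|\big):0\le t_0<\dots<t_m\le t\Big\}
$$
is finite. It is adapted, and $\vp^{-1}(|W_t-W_s|)\le V_t-V_s$ for $s\le t$. The stopping times $\tau_u:=T\wedge\inf\{t:t+V_t>nu\}$ are continuous in $u$ and satisfy $\tau_0=0$. For $n$ large, $\P[\tau_T>0]>0$. Then $X_u:=W_{\tau_u}$ is a non-constant continuous martingale in the time-changed filtration.

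If $\tau_u<s<t<\tau_{u'}$, then $V_t-V_s\le n(u'-u)$. Hence $|X_{u'}-X_u|\le\vp(n(u'-u))\le\sqrt n\,\vp(u'-u)$. Taking also $\kappa\ge\sqrt n$, we get $F(\cdot,X)=X$ from \eqref{eq:track}.
\end{proof}

The next example superposes infinitely many scales. To keep the Lipschitz constant finite, we let each scale act only where the previous ones are locally constant.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
1. Fix $\eta>0$ with $16\sqrt{3\eta}<1/24$. Choose $h_k\le1\wedge T$, $k\ge1$, with $\sqrt{h_k}\le C\omega(h_k)$, decreasing so fast that $h_{k+1}\le h_k/(k+3)$ and, with $r_k:=h_k^2$,
\begin{equation}\label{eq:lac}
\sum_{i>k}\sqrt{h_i}\le\eta\,2^{-k-5}r_k,\qquad T\sum_{i>k}h_i\le r_k/16 .
\end{equation}
Let $q_k$ be equal to $nr_k$ on $[nr_k-r_k/4,nr_k+r_k/4]$ for each $n\in\Z$, and affine in between. It is $2$-Lipschitz. Let $\chi_k(t):=\dist(t,h_k\Z)/h_k$. For $t\in[jh_k,(j+1)h_k)$, set $y^k_t(\xr):=\xr_{jh_k}-\xr_{(j-1)^+h_k}$ and
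$$
f^k_t(\xr):=\chi_k(t)\cl_{\sqrt{h_k}}\big(q_k(y^k_t(\xr))\big),\qquad m^k_t(\xr):=\chi_k(t)\big(r_k/4-\dist(y^k_t(\xr),r_k\Z)\big)^+ .
$$
Define $S^{n,n}:=f^n$ and $S^{n,k}:=f^k+\cl_{m^k}(S^{n,k+1})$ for $k<n$. Since $|S^{n+1,1}-S^{n,1}|\le\sqrt{h_{n+1}}$, the uniform limit $F:=\lim_nS^{n,1}$ exists. It does not depend on $\xr_t$, so $\nabla_\xr F\equiv0$.

The map $(b,y)\mapsto\cl_b(y)$ is $1$-Lipschitz for the maximum norm. Hence the time increments over a length $h$ of both $F$ and $\tilde F:=\sum_kf^k$ are bounded, along any path, by
\begin{equation}\label{eq:inc}
2\sum_k\sqrt{h_k}\,(1\wedge h/h_k)\le8\max_k\sqrt{h_k}\,(1\wedge h/h_k)\le8\min\big(\sqrt h,\,C\omega(h)\big).
\end{equation}
The last step uses the concavity of $\omega$. This proves (H$_\omega$).

We check by backward induction that $S^{n,k}_t$ is $2$-Lipschitz in $\xr$. Both $f^k_t$ and $\cl_{m^k_t}(S^{n,k+1}_t)$ are $2$-Lipschitz. The first is locally constant on $\{m^k_t>0\}$, and the second vanishes on $\{m^k_t=0\}$. Along any segment of paths, at almost every point at most one of them has a non-zero derivative. This proves (L).

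2. We define $X^0:=W$ and $X^k:=X^{k-1}+A^k$ inductively. The process $A^k$ starts from $0$ and is constant outside the intervals $[jh_k-w_k,jh_k]\subset[0,T]$, $j\ge1$, where $w_k<h_k$. On such an interval it is affine, with an $\Fc_{jh_k-w_k}$-measurable increment $\alpha_j\in[0,r_k)$ chosen so that
$$
X^{k-1}_{jh_k-w_k}-X^{k-1}_{(j-1)h_k}+\alpha_j\in r_k\Z .
$$
We take $w_k$ so small that, outside an event of probability $\eta2^{-k}$, we have $|X^{k-1}_{jh_k}-X^{k-1}_{jh_k-w_k}|\le r_k/16$ for all $j$. The total variation of $A^k$ is at most $Th_k$. Thus $X:=W+\sum_kA^k$ is a continuous semimartingale whose finite variation part $A$ has bounded total variation.

By \eqref{eq:lac}, on an event $\Omega_0$ of probability at least $1-\eta$, we have $m^k_t(X)\ge\chi_k(t)r_k/8$ for all $k$ and $t$. The set $E_0:=\{t:\chi_k(t)\ge\eta2^{-k-2}\mbox{ for all }k\}$ has a complement in $[0,T]$ of measure at most $\eta T$. On $\Omega_0\times E_0$, \eqref{eq:lac} shows that none of the truncations $\cl_{m^k}$ is active, so $F_t(X)=\tilde F_t(X)$. By \eqref{eq:inc} and the Cauchy--Schwarz inequality,
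$$
\big|\E J_{h_k}\big(F(\cdot,X)-\tilde F(\cdot,X)\big)\big|\le16\sqrt{3\eta}\,T<T/24 .
$$

3. By \eqref{eq:J}, the terms $f^i$ with $i\ne k$ contribute $o(1)$ to $\E J_{h_k}(\tilde F(\cdot,X))$. Replacing $f^k_t(X)$ by $\chi_k(t)\cl_{\sqrt{h_k}}(y^k_t(W))$ makes an error whose integral in $t$ is at most $Tr_k+h_k|A|_T=O(h_k)$. This error also contributes $o(1)$. For $t=(j+u)h_k$ with $j\ge1$ and $u\in[0,1)$, a Gaussian computation gives
$$
\E\big[\cl_{\sqrt{h_k}}(y^k_t(W))\,(W_t-W_{t-h_k})\big]=\gamma(1-u)h_k .
$$
Therefore
$$
\E J_{h_k}(\tilde F(\cdot,X))\longrightarrow\gamma T\int_0^1\min(u,1-u)(1-u)\,du=\gamma T/8>T/12 .
$$
The variables $J_{h_k}(F(\cdot,X))$ are bounded in $L^2$ by \eqref{eq:inc}, and their means stay away from $0$. Hence $F(\cdot,X)$ is not orthogonal.
\end{proof}

\subsubsection{A horizontally constant functional that follows a target}

The remaining examples share a building block, which is a variant of the play operator of hysteresis theory \cite{KP}. It takes a small step towards a target whenever the path moves, and stays still otherwise.

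Fix $b,r,\ef>0$, $c\in(0,1]$ and $0<w\le\delta$. The target $Y$ is a functional with values in $[-b,b]$, Borel in $t$ and $\Lambda$-Lipschitz in $\xr$. Let $\sigma$ be the convolution of $z\mapsto z^+$ with a smooth probability density supported in $[0,\ef]$. Then $0\le\sigma'\le1$ and $(z-\ef)^+\le\sigma(z)\le z^+$. Let $\psi$ be smooth, null outside $(-r,r)$, with $0\le\psi\le\psi(0)=2b$ and $|\psi'|\le4b/r$. For $l\le u$, set
$$
\Psi(g,l,u):=g+c\,\sigma(l-g)-c\,\sigma(g-u).
$$
Given $\theta\in[0,w]$, let $t_j:=\theta+j\delta$. We define $G^\theta_t:=0$ for $t\le t_0$, then
$$
G^\theta_t:=\Psi\big(G^\theta_{t_j},\ Y_{t_j}-\psi(\xr_t-\xr_{t_j}),\ Y_{t_j}+\psi(\xr_t-\xr_{t_j})\big),\qquad t\in(t_j,t_{j+1}],
$$
and finally $G:=w^{-1}\int_0^wG^\theta d\theta$. Set $a:=4bc/r$.

\begin{Lemma}\label{lem:G}
{\rm(i)} The functional $G$ satisfies {\rm(H$_0$)}, is bounded by $b$, and is $(\Lambda+8b/r)$-Lipschitz in $\xr$. Its vertical derivative exists, is bounded by $a$, and is uniformly continuous on $\Theta$.

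\noindent{\rm(ii)} For $s\le t$, we have $|G_t(\xr)-G_s(\xr)|\le a|\xr_t-\xr_s|+2b(t-s)/w$. If $t-s\le\delta$, we also have $|G_t(\xr)-G_s(\xr)|\le2a\osc(\xr;[s,t])$.

\noindent{\rm(iii)} Let $t\in(t_j,t_{j+1}]$, and let $I$ be an interval containing $[Y_{t_j}-\ef,Y_{t_j}+\ef]$. Then $\dist(G^\theta_t,I)\le\dist(G^\theta_{t_j},I)$. If $|\xr_t-\xr_{t_j}|\ge r$, the right-hand side can be multiplied by $1-c$.
\end{Lemma}
\begin{proof}
For $t\in(t_j,t_{j+1}]$, the value $G^\theta_t$ lies between $G^\theta_{t_j}$ and $Y_{t_j}$. This gives $|G^\theta|\le b$ and the first part of (iii). The second part follows from $\sigma(z)\ge(z-\ef)^+$. If $\xr_t=\xr_{t_j}$, then $G^\theta_t=G^\theta_{t_j}$ because $\psi(0)=2b$. This gives (H$_0$).

At most one of the two terms in $\sigma$ is non-zero. Hence the partial derivatives of $\Psi$ are non-negative and add up to $1$, so $\Psi$ is $1$-Lipschitz for the maximum norm. The Lipschitz constant of $G^\theta$ follows by induction on $j$.

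On $(t_j,t_{j+1}]$, the functional $G^\theta_t$ is a smooth function of $\xr_t$, with derivative bounded by $a$. This derivative is a Lipschitz function of $(G^\theta_{t_j},Y_{t_j},\xr_t-\xr_{t_j})$. It is unchanged by a horizontal move from $s$ to $t$ unless some $t_j$ lies in $[s,t)$, and this happens for a set of $\theta$ of measure at most $t-s$. Thus $\nabla_\xr G$ is Lipschitz both in $\xr$ and horizontally. The same observation gives the first bound in (ii). For the second, split $[s,t]$ at the grid point in its interior, if there is one.
\end{proof}

\begin{Lemma}\label{lem:GW}
Assume that $Y_0\equiv0$. Let $a\in(0,1]$, $\kappa\ge1$ and $\ell>0$ be such that $\delta:=(b/\kappa)^2\le\ell/4$. Take $w:=\delta$, $r:=\sqrt\delta/2$ and $c:=a/(8\kappa)$. Then $|\nabla_\xr G|\le a$, $G$ is $(\Lambda+16\kappa)$-Lipschitz in $\xr$, and
$$
|G_t(W)-Y_t(W)|\le\osc\big(Y(\cdot,W);[(t-\ell)^+,t]\big)+\ef+2b\,U_t,
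$$
where $0\le U_t\le1$ and, with $\varsigma:=\exp(-a\kappa\ell/(32b^2))$, we have $\E U_t\le\varsigma$ and $\E\sup_tU_t\le T\varsigma/\delta$.
\end{Lemma}
\begin{proof}
The first two claims follow from Lemma \ref{lem:G}(i). If $t\le\ell$, we can take $U_t=0$, since $G_t$ lies in the convex hull of $\{Y_s:s\le t\}$.

Let now $t>\ell$, $t\in(t_j,t_{j+1}]$ and $n:=\lceil\ell/(2\delta)\rceil$. Then $t_{j-n}\ge t-\ell>0$. Let $m^\theta_j$ be the number of $i\in\{j-n,\dots,j-1\}$ such that $|W_{t_{i+1}}-W_{t_i}|\ge r$. Apply Lemma \ref{lem:G}(iii) from $t_{j-n}$ onwards, with $I$ centered at $Y_t(W)$ and of radius the oscillation plus $\ef$. This gives the inequality, with $U_t$ the average over $\theta$ of $(1-c)^{m^\theta_j}$. The $n$ events above are independent and have probability at least $1/2$. Hence $\E(1-c)^{m^\theta_j}\le e^{-cn/2}\le\varsigma$. For the supremum, sum over the at most $T/\delta$ values of $j$.
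\end{proof}

In the next three proofs, $F=\sum_kG^k$ for blocks $G^k$ with $\sum b_k+\sum a_k<\infty$. By Lemma \ref{lem:G}(i), $F$ satisfies (H$_0$), and both $F$ and $\nabla_\xr F$ are bounded and uniformly continuous.

\subsubsection{The space modulus}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
1. Given $a\in(0,1]$ and $h>0$, apply Lemma \ref{lem:GW} with
$$
Y_t(\xr):=\cl_{\sqrt h}\big(\xr_t-\xr_{(t-h)^+}\big),\qquad b:=\sqrt h,\qquad\ef:=\sqrt h/12,\qquad\ell:=h/96^2 .
$$
By Doob's inequality, the oscillation term has $L^2$-norm at most $8\sqrt\ell=\sqrt h/12$. We can choose $\kappa$, depending on $a$ but not on $h$, so that $\delta\le\ell/4$ and $2\sqrt\varsigma\le1/12$. Then $\|G_t(W)-Y_t(W)\|_{L^2}\le\sqrt h/4$, and \eqref{eq:J} gives
\begin{equation}\label{eq:lower}
\E J_h(G(\cdot,W))\ge(\gamma-1/4)(T-h).
\end{equation}
By Lemma \ref{lem:G}(ii), there is a universal constant $C_0$ such that $\|J_\eps(G(\cdot,W))\|_{L^2}\le C_0aT$ for all $\eps\le\delta$.

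2. Fix $a_k\in(0,1]$ with $C_0\sum a_k\le1/10$. Let $G^k$ be the block associated with $(a_k,h_k)$, and $\delta_k$ its mesh. Its Lipschitz constant $L_k=2+16\kappa_k$ does not depend on $h_k$. Since $\rho(r)/r\to\infty$, we can choose $h_k$ inductively, so small that
$$
\min(2\sqrt{h_k},L_kr)\le2^{-k}\rho(r)\ \mbox{ for all }r\ge0,\qquad kh_k\le\min_{j<k}\delta_j,\qquad h_k\le h_{k-1}/(k+2).
$$
Then $F:=\sum_{k\ge1}G^k$ has modulus $\rho$.

At both scales $\eps=h_k$ and $\eps=kh_k$, the blocks $j<k$ contribute at most $T/10$ to $J_\eps(F(\cdot,W))$ in $L^2$. By \eqref{eq:J}, the blocks $j>k$ contribute $o(1)$. The block $k$ contributes $O(1)$ at scale $h_k$ and $o(1)$ at scale $kh_k$. Both sequences are thus bounded in $L^2$, and \eqref{eq:lower} yields
$$
\limsup_k\E J_{kh_k}(F(\cdot,W))\le\frac T{10}<\Big(\gamma-\frac14-\frac1{10}\Big)T\le\liminf_k\E J_{h_k}(F(\cdot,W)).
$$
Hence $[F(\cdot,W),W]$ does not exist, and $F(\cdot,W)$ is not a weak Dirichlet process.
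\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
1. For $k\ge k_0$, where $k_0\ge3$ is large, set
$$
b_k:=e^{-k^3},\quad a_k:=2^{-k},\quad\ef_k:=b_{k+1}/3,\quad\ell_k:=k^{-4}b_{k+1}^2,\quad\kappa_k:=3^kb_k^2/b_{k+1}^2 .
$$
With $\delta_k=(b_k/\kappa_k)^2$, we have $\delta_k\le\ell_k/4$ and $\sqrt{\ell_k/\delta_{k-1}}=k^{-2}3^{k-1}e^{-6k}\le1$. Let $F^{k_0-1}:=0$. Inductively, let $G^k$ be given by Lemma \ref{lem:GW} for the target
$$
Y^k_t(\xr):=\cl_{b_k}\big(\xr_t-\xr_0-F^{k-1}_t(\xr)\big),
$$
and set $F^k:=F^{k-1}+G^k$. The limit $F:=\sum_{k\ge k_0}G^k$ satisfies $|\nabla_\xr F|\le1/4$.

The Lipschitz constants of the $F^k$ obey $L_k\le2L_{k-1}+2+16\kappa_k$, so $L_k=e^{O(k^2)}$. The $\beta$-H\"older constant of $G^k$ is therefore at most $(2b_k)^{1-\beta}(2L_k)^\beta$ with $L_k=e^{O(k^2)}$. This is summable for every $\beta<1$.

2. Since $\ell_k\le\delta_j$ for $j<k$, Lemma \ref{lem:G}(ii) shows that the oscillation of $Y^k(\cdot,W)$ on an interval of length $\ell_k$ is at most twice that of $W$. By L\'evy's modulus of continuity, the latter is a.s.\ $O(k^{-1/2}b_{k+1})$, uniformly over all such intervals. Moreover,
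$$
\P\Big[2b_k\sup_tU^k_t>b_{k+1}/3\Big]\le\frac{6Tb_k}{b_{k+1}\delta_k}\exp\Big(-\frac{(3/2)^k}{32k^4}\Big),
$$
which is summable. If $k_0$ is large enough, then with probability at least $1/2$,
$$
|G^k_t(W)-Y^k_t(W)|\le b_{k+1}\qquad\mbox{for all }k\ge k_0\mbox{ and }t\le T .
$$
On this event, if $|W_t-F^{k-1}_t(W)|\le b_k$, the truncation in $Y^k_t$ is inactive, and so $|W_t-F^k_t(W)|\le b_{k+1}$. By induction, $F_t(W)=W_t$ whenever $|W_t|\le b_{k_0}$.

Consequently, the stopping time $\tau:=T\wedge\inf\{t:F_t(W)\ne W_t\}$ is positive with positive probability. For $X:=W_{\tau\wedge}$, (H$_0$) gives $F_t(X)=F_{t\wedge\tau}(W)=X_t$.
\end{proof}

\subsubsection{The condition on the paths of $X$}

Quadratic variation does not detect very thin spikes, whereas the uniform norm does. The last example stores increments of $W$ in such spikes.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(e)]
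1. For a function $f$ on $\R$, let $|f|_*:=\sup_{\eps>0}\eps^{-1/2}\|f(\cdot+\eps)-f\|_{L^2(\R)}$. Let $\zeta_0(t):=1\wedge(2-|t|)^+$. For $f=\zeta_0(\lambda\,\cdot)$, the quantity under the supremum is at most $C\min(\lambda\eps,1/(\lambda\eps))^{1/2}$. Hence, for any $v>0$, the Lipschitz function
$$
\zeta^{v,m}:=\frac1m\sum_{l=1}^m\zeta_0(4^l\cdot/v)
$$
satisfies $|\zeta^{v,m}|_*\le C/m$. It takes values in $[0,1]$, equals $1$ on $[0,4^{-m}v]$, and vanishes outside $[-v/2,v/2]$.

2. For $k\ge1$, given $b_k>0$, set
$$
a_k:=2^{-k},\quad r_k:=4b_k/a_k,\quad\delta_k:=b_k^2,\quad\ef_k:=b_k/k,\quad\eta_k:=2^{-k}/10 .
$$
Let $s^k_i$ be the sign of $W_{(2i-1)\delta_k}-W_{(2i-2)\delta_k}$, and define the adapted process
$$
X^k_t:=r_k\sum_{1\le i\le T/(2\delta_k)}s^k_i\,\zeta^{\eta_k\delta_k,m_k}(t-2i\delta_k).
$$
We take $m_k$ so large that $|X^k|_*\le2^{-k}$ surely, and set $w_k:=4^{-m_k}\eta_k\delta_k$. Let $G^k$ be the block with these parameters, with $c=1$ and with target $Y^k_t(\xr):=\frac14a_k\cl_{r_k}(\xr_t)$. It is $3a_k$-Lipschitz, so $F:=\sum_kG^k$ satisfies (L). The $b_k$ are chosen inductively, decreasing so fast that
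\begin{equation}\label{eq:fast}
\sum_{j>k}r_j=o(b_k),\qquad b_k\sum_{j<k}\big(w_j^{-1}+\delta_j^{-1}\big)\longrightarrow0 .
\end{equation}
Let $X:=\sum_kX^k$. Each $X^k$ has a deterministic Lipschitz constant, and $\sum|X^k|_*$ converges uniformly. Hence $[X]^\eps_T\to0$ uniformly on $\Omega$.

3. Let $\eps_k:=4\delta_k$. By \eqref{eq:fast}, the blocks $j\ne k$ contribute $o(1)$ in $L^2$ to $J_{\eps_k}(F(\cdot,X))$. For $j>k$ this follows from \eqref{eq:J}, and for $j<k$ from the first bound in Lemma \ref{lem:G}(ii). The contribution of the block $k$ is bounded in $L^2$, by \eqref{eq:J}. We now bound its mean from below.

Consider an interval $[2i\delta_k,(2i+2)\delta_k]$, $i\ge1$, on which $X^1,\dots,X^{k-1}$ vanish, and let $\xr:=X^1+\dots+X^k$. For every shift $\theta\in[0,w_k]$, we have $\xr_{t_{2i}}=r_ks^k_i$, so $Y^k_{t_{2i}}(\xr)=b_ks^k_i$. Let $t$ be a point of this interval at distance at least $\eta_k\delta_k$ from its endpoints, so that $\xr_t=0$. If $t\le t_{2i+1}$, Lemma \ref{lem:G}(iii) with $c=1$ gives $|G^{k,\theta}_t(\xr)-b_ks^k_i|\le\ef_k$. If $t>t_{2i+1}$, the same bound holds, because $\xr_t=\xr_{t_{2i+1}}=0$ implies $G^{k,\theta}_t(\xr)=G^{k,\theta}_{t_{2i+1}}(\xr)$.

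By \eqref{eq:fast}, $\|X-\xr\|=o(b_k)$. Thus $G^k_t(X)=b_ks^k_i+o(b_k)$, with $i=\lfloor t/(2\delta_k)\rfloor$, for all $t$ outside a deterministic set of measure at most $T\sum_j\eta_j+o(1)=T/10+o(1)$. On this exceptional set the error is at most $2b_k$. Since $\E[s^k_i(W_t-W_{t-\eps_k})]=b_k\sqrt{2/\pi}$ for $t\ge\eps_k$, \eqref{eq:J} gives
$$
\liminf_k\E J_{\eps_k}(F(\cdot,X))\ge T\Big(\frac14\sqrt{2/\pi}-\frac1{10}\Big)>0 .
$$
Hence $F(\cdot,X)$ is not orthogonal.
\end{proof}

\section{Application in mathematical finance}\label{sec:app}

We consider the uncertain volatility model of \cite[Section 3.2]{BLT}. Let $d=1$, let $X$ be the canonical process, and fix $0\le\underline\sigma\le\overline\sigma$. For $(t,\xr)\in\Theta$, let $\Pc(t,\xr)$ be the set of laws under which $X_{t\wedge}=\xr_{t\wedge}$ and $X$ is a continuous martingale on $[t,T]$ with $\underline\sigma^2ds\le d[X]_s\le\overline\sigma^2ds$. For a bounded Borel payoff $g$, set
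$$
V_t(\xr):=\sup_{\P\in\Pc(t,\xr)}\E^\P[g(X)].
$$
Fix an initial value $x_0$ and write $\Pc_0:=\Pc(0,x_0)$. As recalled in \cite{BLT}, see also \cite{ET}, the dynamic programming principle
\begin{equation}\label{eq:DPP}
V_t(\xr)=\sup_{\P\in\Pc(t,\xr)}\E^\P[V_{t+h}(X)]
\end{equation}
holds, and $V(\cdot,X)$ is a supermartingale under each $\P\in\Pc_0$. A predictable strategy $H$ is admissible if $\int H\,dX$ is a supermartingale under each $\P\in\Pc_0$.

\begin{Proposition}
Let $g$ be bounded and $L$-Lipschitz for the uniform norm. Assume that, for every $T'<T$, the restriction of $V$ to $[0,T']$ belongs to $\Cc$. Then $H^*:=\nabla_\xr V(\cdot,X)$ is admissible, and
$$
V_0(x_0)+\int_0^TH^*_t\,dX_t\ge g(X),\qquad\P\mbox{--a.s.\ for all }\P\in\Pc_0 .
$$
No admissible strategy super-hedges $g(X)$ from an initial capital smaller than $V_0(x_0)$.
\end{Proposition}
\begin{proof}
The translation by $\xr'_{t\wedge}-\xr_{t\wedge}$ maps $\Pc(t,\xr)$ onto $\Pc(t,\xr')$. Hence $V$ is $L$-Lipschitz in $\xr$. In particular $|H^*|\le L$, so $H^*$ is admissible. By \eqref{eq:DPP} and Doob's inequality,
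$$
|V_t(\xr)-V_{t+h}(\xr_{t\wedge})|\le L\sup_{\P\in\Pc(t,\xr)}\E^\P\Big[\sup_{t\le s\le t+h}|X_s-X_t|\Big]\le2L\overline\sigma\sqrt h .
$$
Thus $V(\cdot,X)$ is continuous on $[0,T]$, and Corollary \ref{cor:DM} applies on $[0,T']$ under each $\P\in\Pc_0$. Letting $T'\uparrow T$ and using $V_T=g$ gives the super-hedging inequality. The last claim follows by taking expectations.
\end{proof}

\begin{Remark}\rm
The corresponding general result of \cite[Section 3.1]{BLT} requires \eqref{eq:CNS} under every $\P\in\Pc_0$. In this model, it is obtained there from a bound $|g(\xr)-g(\xr')|\le\int_0^T|\xr_s-\xr'_s|\,\mu(ds)$ with $\mu$ a finite measure, which excludes lookback payoffs. Here no such bound is needed. The vertical regularity of $V$ remains an assumption, to be checked for the payoff at hand.
\end{Remark}

\end{document}
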